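\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\lm}{\lambda^{(m)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Removable sets for the Loewner--Nirenberg problem]{Removable sets for the fully nonlinear Loewner--Nirenberg problem}
\author{Claude}
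\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical theorem of Loewner and Nirenberg shows that sets of dimension less than $(n-2)/2$ are removable for conformally flat metrics of constant negative scalar curvature. Gonz\'alez, Li and Nguyen studied the fully nonlinear equation $f(\lambda(-A_g))=1$, $\lambda(-A_g)\in\Gamma$, for the Schouten tensor. They left open the cases of non-smooth sets and of submanifolds of borderline dimension.

In this paper, we find the critical Hausdorff measure for every convex cone $\Gamma$ and concave $f$. Compact sets of finite measure in an explicit dimension $d_\Gamma$ are removable, and the statement fails for every smaller gauge. For the $\sigma_k$-Loewner--Nirenberg problem, $d_\Gamma=(n-1)/2$ for all $2\le k\le n$. We also give a necessary and sufficient condition on an arbitrary cone for submanifolds of borderline dimension to be irregular for all $f$, as Gonz\'alez, Li and Nguyen expected. The condition holds for all convex cones and fails for some non-convex ones.
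\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Loewner and Nirenberg \cite{LN} states that every bounded smooth domain in $\bR^n$, $n\ge3$, carries a unique complete conformal metric of scalar curvature $-n(n-1)$. If the metric is $u^{4/(n-2)}|dx|^2$, the equation is
\begin{equation}\label{yamabe}
\Delta u=\frac{n(n-2)}4\,u^{\frac{n+2}{n-2}}.
\end{equation}
They also showed that no solution can blow up on a compact set of Hausdorff dimension less than $(n-2)/2$. Submanifolds of dimension exactly $(n-2)/2$ were treated by Aviles \cite{Av} and V\'eron \cite{Ve}. The capacity criterion of Baras and Pierre \cite{BP} gives the following statement; see Labutin \cite{La} for the corresponding Wiener test.

\medskip
\noindent{\bf Theorem A.} (\cite{LN}, \cite{BP})
A compact set $E\subset\bR^n$ is removable for \eqref{yamabe} if $\cH^{(n-2)/2}(E)<\infty$. It is not removable if its Hausdorff dimension exceeds $(n-2)/2$.
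\medskip

Equation \eqref{yamabe} prescribes the trace of the Schouten tensor $A_g$. We write
\[
g=u^{\frac4{n-2}}|dx|^2=w^{-2}|dx|^2,
\]
and keep this relation between $u$ and $w$ throughout. The eigenvalues of $-A_g$ with respect to $g$ are the eigenvalues $\lambda(W[w])$ of the matrix
\[
W[w]:=-w\nabla^2w+\tfrac12|\nabla w|^2I .
\]
The fully nonlinear Loewner--Nirenberg equation is
\begin{equation}\label{eq}
f(\lambda(W[w]))=1,\qquad \lambda(W[w])\in\Gamma .
\end{equation}
Let $\Gamma_n$ be the open positive orthant and $\vec e=(1,\dots,1)$. We assume that
\begin{equation}\label{cone}
\Gamma\subsetneq\bR^n\text{ is a non-empty open symmetric cone with }\Gamma+\Gamma_n\subset\Gamma,
\end{equation}
\begin{equation}\label{f}
\begin{cases}
f\in C^0(\overline\Gamma)\text{ is symmetric, homogeneous of degree $1$ and}\\
\text{non-decreasing in each }\lambda_i,\quad f>0\text{ in }\Gamma,\quad f=0\text{ on }\p\Gamma .
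\end{cases}
\end{equation}
Multiplying $w$ by a constant, we normalize $f(\frac12\vec e)=1$. Some of our results also require that
\begin{equation}\label{convex}
\Gamma\text{ is convex and }f\text{ is concave}.
\end{equation}
The main example is the $\sigma_k$-Loewner--Nirenberg problem. There $f$ is a multiple of $\sigma_k^{1/k}$, where $\sigma_k$ is the $k$-th elementary symmetric function, and $\Gamma$ is $\Gamma_k:=\{\sigma_1>0,\dots,\sigma_k>0\}$.

Gonz\'alez, Li and Nguyen \cite[Theorem 1.1]{GLN} proved that on a bounded smooth domain, \eqref{eq} has a unique continuous viscosity solution with $w\to0$ at the boundary, and that $w$ is comparable to the distance to the boundary. For $\sigma_k$ with $k\ge2$, this solution need not be differentiable \cite{LNX}. See \cite{DN} for Riemannian manifolds, and \cite{Gu,GSW,Su1} for the Ricci tensor.

On an arbitrary domain $\Omega$, exhaustion by bounded smooth domains gives the maximal solution $u_\Omega$, which is positive if $\Omega$ is bounded. Let $E$ be a compact subset of a bounded domain $\Omega$, with $\Omega\setminus E$ connected. Following \cite{LN,GLN}, $E$ is called \emph{regular} if $u_{\Omega\setminus E}(x)\to\infty$ as $x\to E$. For $0\le m\le n-2$, put
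\[
\lm:=(\underbrace{1,\dots,1}_{m+1},\underbrace{-1,\dots,-1}_{n-m-1}).
\]

\noindent{\bf Theorem B.} (\cite[Theorem 1.6 and Corollary 1.4]{GLN})
Let $(f,\Gamma)$ satisfy \eqref{cone} and \eqref{f}. A compact smooth $m$-dimensional submanifold is regular if $\lm\in\Gamma$, and is not regular if $\lm\notin\overline\Gamma$. If \eqref{convex} holds, a compact set of Hausdorff dimension less than $(n-2)/2$ is not regular.
\medskip

Two problems were raised in \cite{GLN}. The first is to treat sets that are not smooth. For such sets, the only dimension bound known to us is the one in Theorem B, which comes from the scalar curvature alone. The second is the borderline case $\lm\in\p\Gamma$, in which the authors expected the submanifold to be irregular. Sui \cite{Su2} recently confirmed this for classical solutions of $\sigma_k(\lambda(-Ric_g))=1$, and noted that the Schouten case had been left open.

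In this paper, we answer the first problem as far as Hausdorff measure can answer it, and we settle the second.

\subsection{Main results}
A compact set $E$ is called \emph{removable} if, for every open set $\Omega\supset E$, every viscosity subsolution of \eqref{eq} in $\Omega\setminus E$ extends to a viscosity subsolution in $\Omega$; see Definition \ref{def}. In that case $u$ is bounded near $E$. Moreover $u_{\Omega\setminus E}=u_\Omega$ in $\Omega\setminus E$ whenever $\Omega$ and $\Omega\setminus E$ are domains.

We use the number
\[
\mu_\Gamma^-:=\inf\{c\mid (c,-1,\dots,-1)\in\overline\Gamma\},\qquad \inf\emptyset=+\infty,
\]
from \cite{LiNg,CLL}, and define
\begin{equation}\label{dgamma}
d_\Gamma:=\frac{n-1}2\Big(1-\frac1{\mu_\Gamma^-}\Big).
\end{equation}
For convex $\Gamma$ we have $\mu_\Gamma^-\in[n-1,\infty]$, so $\frac{n-2}2\le d_\Gamma\le\frac{n-1}2$.

\begin{theorem}\label{thm1}
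For $n\ge3$, let $(f,\Gamma)$ satisfy \eqref{cone}--\eqref{convex}. Then every compact set $E\subset\bR^n$ with $\cH^{d_\Gamma}(E)<\infty$ is removable.
\end{theorem}

The gauge $r^{d_\Gamma}$ cannot be replaced by any smaller one.

\begin{theorem}\label{thm2}
For $n\ge3$, let $(f,\Gamma)$ satisfy \eqref{cone}--\eqref{convex}. Let $h\ge0$ be non-decreasing, with $h(r)=o(r^{d_\Gamma})$ as $r\to0$. Then there is a regular Cantor set $E\subset\bR^n$ with $\cH^h(E)=0$. For every bounded smooth domain $\Omega\supset E$, the maximal solution defines a complete metric on $\Omega\setminus E$.
\end{theorem}

\begin{remark}
If $h(r)=r^{d_\Gamma}/\log(1/r)$ for small $r$, then $E$ has Hausdorff dimension exactly $d_\Gamma$. Theorem \ref{thm1} in the case $\Gamma=\Gamma_1$ corresponds to the first half of Theorem A. The second half has no analogue in general; see Example \ref{ex1}. We do not give a characterization of all removable sets.
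\end{remark}

Next we turn to submanifolds, with no convexity assumption. For $0\le\epsi\le1$ and $s\ge0$, put
\[
\lm(\epsi,s):=(\underbrace{1-\epsi,\dots,1-\epsi}_{m},\,1+s,\,\underbrace{-1,\dots,-1}_{n-m-1}),
\]
\[
\omega(\epsi):=\inf\{s\in[0,1]\mid\lm(\epsi,s)\in\Gamma\},
\]
with $\omega(\epsi):=1$ if there is no such $s$. The function $\omega$ is non-decreasing. Consider the condition
\begin{equation}\label{osgood}
\int_0^1\frac{\epsi}{\omega(\epsi)}\,d\epsi<\infty .
\end{equation}

\begin{theorem}\label{thm3}
For $n\ge3$ and $0\le m\le n-2$, let $\Gamma$ satisfy \eqref{cone} with $\lm\notin\Gamma$.
\begin{enumerate}[label=(\alph*)]
\item Assume \eqref{osgood}. Let $f$ satisfy \eqref{f}, and let $\Sigma$ be a compact smooth $m$-dimensional submanifold, without boundary, of an open set $\Omega$. Then for every subsolution in $\Omega\setminus\Sigma$, the function $u$ is bounded near $\Sigma$. In particular, $\Sigma$ is not regular.
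\item If \eqref{osgood} fails, there is an $f$ satisfying \eqref{f} for which the round sphere $\bS^m\subset\bR^n$ is regular.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
Condition \eqref{osgood} holds whenever $\Gamma$ is convex and $\lm\notin\Gamma$. If $m\ge1$, averaging the first $m+1$ entries of $\lm(\epsi,s)$ shows that $\omega(\epsi)\ge\min\{1,m\epsi\}$. If $m=0$, then $\omega\equiv1$ because $\Gamma\subset\Gamma_1$. Thus the expectation in \cite{GLN} is correct for all convex cones. Example \ref{ex3} shows explicitly that it fails for some other cones.
\end{remark}

\subsection{Applications}
For convex cones, the classification of submanifolds is now complete.

\begin{corollary}\label{cor1}
For $n\ge3$, let $(f,\Gamma)$ satisfy \eqref{cone}--\eqref{convex}. A compact smooth submanifold without boundary, of dimension $m\le n-2$, is regular if $\lm\in\Gamma$ and removable if $\lm\notin\Gamma$.
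\end{corollary}

For complete conformal metrics of positive curvature, the dimension of the singular set is bounded from above; see Schoen and Yau \cite{SY} and Gonz\'alez \cite{Go}. In the negative case we obtain a bound from below.

\begin{corollary}\label{cor2}
For $n\ge3$, let $(f,\Gamma)$ satisfy \eqref{cone}--\eqref{convex}. Assume that a domain $\Omega\subset\bS^n$ carries a $C^2$ conformal metric with $\lambda(-A_g)\in\Gamma$ and $f(\lambda(-A_g))\ge1$. Then $\cH^{d_\Gamma}(\bS^n\setminus\Omega)=\infty$. This applies, in particular, when $\Omega$ conformally covers a closed manifold with $\lambda(-A_g)\in\Gamma$.
\end{corollary}

\subsection{Examples}

\begin{example}\label{ex1}
For $2\le k\le n$ we have $\mu^-_{\Gamma_k}=\infty$. Hence
\[
d_{\Gamma_1}=\frac{n-2}2,\qquad d_{\Gamma_2}=d_{\Gamma_3}=\dots=d_{\Gamma_n}=\frac{n-1}2 .
\]
The critical dimension for submanifolds, by contrast, depends on $k$. If $k\ge n/2$, Corollary \ref{cor1} shows that every compact submanifold of codimension two is removable, while some Cantor sets of dimension $(n-1)/2$ are regular. The borderline $\lm\in\p\Gamma_k$ occurs, for instance, when $(k,m)=(\frac n2,n-2)$ and when $(k,m)=(2,\frac{n+\sqrt n-2}2)$.
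\end{example}

\begin{example}
For $k\ge2$ and $\tau>0$, the convex cone $\{\lambda\mid\lambda+\tau\sigma_1(\lambda)\vec e\in\Gamma_k\}$ has $\mu^-_\Gamma=n-1+1/\tau$. So $d_\Gamma$ takes every value between $\frac{n-2}2$ and $\frac{n-1}2$.
\end{example}

\begin{example}\label{ex3}
Let $f=\lambda_{\max}+\lambda_{\min}$ and $\Gamma=\{f>0\}$. Then $\lm\in\p\Gamma$ for every $m\le n-2$. If $\rho$ is the distance to a compact $m$-dimensional submanifold $\Sigma$, then $w=\rho\log(1/\rho)$ solves \eqref{eq} near $\Sigma$. Thus $\Sigma$ is regular. For $m+1>n/2$, the same is true for $\min\{f,\frac2n\sigma_1\}$ on $\Gamma\cap\Gamma_1$, which is also a borderline case. See \S\ref{sec-counter}.
\end{example}

\subsection{Ideas of the proofs}
We first describe formally where the number $(n-1)/2$ comes from. If $\lambda(W[w])\in\Gamma_2$, then $W[w]$ has positive trace on every hyperplane. On the tangent planes of the level sets of $w$, this says that their mean curvature is less than $\frac{n-1}2|\nabla w|/w$. So, with $\frac{n-1}2\log w$ as time, the level sets move no faster than the inverse mean curvature flow \cite{HI}. The area of $\{w=s\}$ should therefore be at least $cs^{(n-1)/2}$. This set lies within distance $2s$ of $E$, which suggests that about $s^{-(n-1)/2}$ balls of radius $s$ are needed to cover $E$.

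For a general convex cone, this flow is replaced by the $p$-Laplacian with $p=1+(n-1)/\mu_\Gamma^-\in[1,2]$. A relation between the $p$-Laplacian and the Schouten tensor was used by Liu, Ma, Qing and Zhong \cite{LMQZ} for positive curvature. The main difficulty here is that $f\ge1$ gives no absorption term in the $p$-Laplace inequality. We recover a weak one by using an operator which is the Laplacian for small gradients and approaches the $p$-Laplacian for large gradients. We then use cutoff functions on dyadic covers, as in Harvey and Polking \cite{HP}. The covers are chosen to be minimizing, and their packing property closes a nonlinear estimate across all scales.

As for isolated singularities in \cite{CLL}, the proof has two parts: a bound near the singular set, and then an extension of the viscosity inequality across it. For other extension theorems of this kind, see \cite{CLN,HL}.

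Theorem \ref{thm2} is proved by repeatedly replacing a ball on which $u$ blows up by many small balls centered on a sphere around it. The subsolutions near the small balls are modeled on the radial solutions of $\lambda(W[w])\in\p\Gamma$ found in \cite{LiNg} and \cite[Lemma 3.1]{CLL}.

In Theorem \ref{thm3}(a), we first show that $w/\rho\to\infty$, where $\rho$ is the distance to $\Sigma$. The corresponding step for the Ricci tensor is \cite[Lemma 3.1]{Su2}. We then use barriers given by an ordinary differential equation determined by $\omega$. Condition \eqref{osgood} is what makes these barriers $O(\rho)$.

\subsection{Organization of the paper}
Section \ref{sec2} contains the definition of subsolutions and an algebraic lemma. The divergence inequality is derived in \S\ref{sec3}. Theorem \ref{thm1} and Corollary \ref{cor2} are proved in \S\ref{sec4}, and Theorem \ref{thm2} in \S\ref{sec5}. Theorem \ref{thm3} and Corollary \ref{cor1} are proved in \S\ref{sec6}.

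\section{Preliminaries}\label{sec2}

\subsection{Viscosity subsolutions and comparison}
Let $\cK$ be the set of symmetric matrices $M$ with $\lambda(M)\in\Gamma$ and $f(\lambda(M))\ge1$. It is closed. It is preserved by orthogonal conjugation, by adding non-negative matrices, and by multiplying by constants $c\ge1$.

\begin{definition}\label{def}
A lower semi-continuous function $w:\Omega\to(0,\infty]$ is a \emph{subsolution} of \eqref{eq} if $W[\varphi](x_0)\in\cK$ whenever $\varphi\in C^2$, $\varphi(x_0)=w(x_0)$ and $\varphi\le w$ near $x_0$.
\end{definition}

The name refers to $u=w^{-(n-2)/2}$, as in \cite{GLN}. The minimum of finitely many subsolutions is a subsolution, and so is $cw$ for $c\ge1$. The hyperbolic metrics given by
\[
v_R(x):=\frac{|x|^2-R^2}{2R}\quad(|x|>R),\qquad \hat v_a(x):=\frac{a^2-|x|^2}{2a}\quad(|x|<a)
\]
satisfy $W=\frac12I$, so they are solutions.

By the comparison principle \cite[Proposition 2.2]{GLN}, which rests on \cite{LNW}, every subsolution in a domain $\Omega$ satisfies
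\begin{equation}\label{KO}
u\le u_\Omega,\qquad w\ge\tfrac12\dist(\cdot,\p\Omega).
\end{equation}
The second inequality follows by applying the first in a ball.

\begin{lemma}\label{lem-reg}
Suppose there is a continuous finite subsolution $w$ in $U\setminus E$, where $U$ is a neighborhood of $E$, such that $w(x)\to0$ as $x\to E$. Then $E$ is regular.
\end{lemma}

\begin{proof}
Let $V\subset U\cap\Omega$ be a compact neighborhood of $E$, and let $\overline\Omega\subset B_a$. Choose $c\ge1$ with $cw>\hat v_a$ on $\p V$. The function equal to $\min\{cw,\hat v_a\}$ in $V\setminus E$ and to $\hat v_a$ elsewhere is a subsolution in $\Omega\setminus E$. Now apply \eqref{KO}.
\end{proof}

\subsection{An exponent related to $\Gamma$}
From here to the end of \S\ref{sec5}, we assume \eqref{cone}--\eqref{convex}. Then $\cK$ is convex; see \cite{CNS}. Averaging over permutations gives $\Gamma\subset\Gamma_1$ and $f\le\frac2n\sigma_1$. Hence
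\begin{equation}\label{trace}
\tr M\ge n/2\quad\text{for }M\in\cK .
\end{equation}
We write $\mu=\mu_\Gamma^-$ and
\[
p:=1+\frac{n-1}\mu\in[1,2],\qquad d:=d_\Gamma=\frac{n-p}2,\qquad q:=n-d=\frac{n+p}2 .
\]
For a unit vector $\nu$, put $\ell_\nu(M):=\tr M+(p-2)M\nu\cdot\nu$.

\begin{lemma}\label{lem-alg}
There is a non-increasing function $c:[0,\infty)\to(0,1]$ such that $\ell_\nu(M)\ge c(t)$ whenever $M\in\cK$, $|\nu|=1$ and $\tr M\le1+t^2$.
\end{lemma}

\begin{proof}
Let $M\in\cK$, $x=M\nu\cdot\nu$ and $y=(\tr M-x)/(n-1)$. Averaging $M$ over the orthogonal maps fixing $\nu$ gives $(x,y,\dots,y)\in\Gamma$. If $y\le0$, the openness of $\Gamma$ gives $\mu<\infty$ and $x>\mu|y|$. Hence $\ell_\nu(M)=(n-1)(x/\mu+y)>0$. If $y>0$, then
\[
\ell_\nu(M)=(p-1)\tr M+(2-p)(n-1)y>0 .
\]

If $p=2$, the lemma follows from \eqref{trace}. If $p<2$, the positivity just proved bounds the largest eigenvalue of $M$ by $\tr M/(2-p)$. So $\{M\in\cK\mid\tr M\le1+t^2\}$ is compact, and the lemma follows.
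\end{proof}

\section{A divergence inequality}\label{sec3}

Fix a smooth function $\kappa:[0,\infty)\to(0,1]$ with $\kappa=1$ near $0$ and $\kappa(t)\le c(t)/(1+t^2)$ for $t\ge1$. Put
\[
\theta:=(p-2)(1-\kappa),\qquad \phi(t):=\exp\int_0^t\frac{\theta(s)}s\,ds,\qquad\gamma:=\kappa\phi .
\]
Then $\gamma$ is continuous and $0<\gamma\le\phi\le1$. Since $\int_1^\infty\kappa(s)s^{-1}ds<\infty$, the function $\phi(t)$ is comparable to $(1+t)^{p-2}$. The map $\Phi(\xi):=\phi(|\xi|)\xi$ is smooth on $\bR^n$. Because $-1\le\theta\le0$,
\[
0\le D\Phi(\xi)=\phi\,\Big(I+\theta\,\frac{\xi\otimes\xi}{|\xi|^2}\Big)\le I .
\]
In this section and the next, $t$ stands for $|\nabla w|$.

\begin{proposition}\label{prop-div}
Let $w$ be a bounded subsolution in an open set $D$. Then $u$ is subharmonic and $w\in W^{1,2}_{loc}(D)$. For every non-negative $\zeta\in W^{1,2}(D)$ with compact support,
\begin{equation}\label{weak}
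\int w^{1-q}\,\Phi(\nabla w)\cdot\nabla\zeta\ \ge\ \int\gamma(t)\,w^{-q}\zeta .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} The pointwise inequality. Suppose that $w$ is twice differentiable at a point, with $W=W[w]\in\cK$ there. Let $\nu=\nabla w/t$, or any unit vector if $t=0$. Using $w\nabla^2w=\frac12t^2I-W$ and $q-1-\frac{n+\theta}2=-\frac{2-p}2\kappa$, we get
\[
-\Div\big(w^{1-q}\Phi(\nabla w)\big)=w^{-q}\phi\,\Big[\kappa\Big(\tr W-\frac{2-p}2t^2\Big)+(1-\kappa)\,\ell_\nu(W)\Big].
\]
We claim that the bracket is at least $\kappa$. This is clear if $\tr W\ge1+t^2/2$. Otherwise $t>1$ by \eqref{trace}, and $\ell_\nu(W)\ge c(t)$ by Lemma \ref{lem-alg}. The bracket is then at least
\[
\kappa(1-t^2/2)+(1-\kappa)c(t)\ \ge\ \kappa+c(t)-\kappa(1+t^2)\ \ge\ \kappa .
\]
Thus
\begin{equation}\label{pointwise}
-\Div\big(w^{1-q}\Phi(\nabla w)\big)\ge\gamma(t)\,w^{-q}.
\end{equation}
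At such a point we also have $\Delta u=\frac{n-2}2w^{-(n+2)/2}\tr W\ge0$.

\textbf{Step 2:} Semiconcave subsolutions. We argue as in \cite{JJ}. If $w$ is semiconcave, Step 1 applies almost everywhere. The mollifications of $w$ have locally uniformly bounded gradients, and Hessians bounded from above. Their first and second derivatives converge almost everywhere to those of $w$. Since $0\le D\Phi\le I$, the left side of \eqref{pointwise} for the mollifications is locally uniformly bounded from below. Fatou's lemma gives \eqref{weak} for smooth $\zeta$. Also $u$ is semiconvex with $\Delta u\ge0$ almost everywhere, so it is subharmonic.

\textbf{Step 3:} The general case. For $D'\Subset D''\Subset D$, let
\[
w_\epsi(x):=\min_{y\in\overline{D''}}e^{|x-y|^2/\epsi}\,w(y).
\]
These functions are semiconcave and increase to $w$ as $\epsi\downarrow0$. For small $\epsi$ and $x\in D'$, the minimum is attained in $D''$. Since translates of $w$, multiplied by constants at least $1$, are subsolutions, $w_\epsi$ is a subsolution in $D'$.

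The corresponding functions $u_\epsi$ are subharmonic and uniformly bounded, and they decrease to $u$. Hence $u$ is subharmonic and $u_\epsi$ is bounded in $W^{1,2}_{loc}$. Moreover $\nabla u_\epsi\to\nabla u$ in $L^1_{loc}$, and so almost everywhere along a subsequence. As $|\Phi(\xi)|\le|\xi|$, we may pass to the limit in \eqref{weak} for smooth $\zeta$. General $\zeta$ follow by density.
\end{proof}

Put
\[
G:=w^{-q}(1+t)^p,\qquad F:=w^{1-q}(1+t)^{p-1},\qquad A_s:=\{s<w\le2s\}.
\]

\begin{lemma}\label{lem-cacc}
Let $w$ be as in Proposition \ref{prop-div}, and let $\zeta\ge0$ be Lipschitz with compact support in $D$. Then, with $C=C(f,\Gamma)$ and for all $s>0$,
\begin{equation}\label{c1}
\int\zeta\,\gamma(t)w^{-q}\le C\int F|\nabla\zeta|,
\end{equation}
\begin{equation}\label{c2}
\int_{A_s}\zeta\,G\le C\int_{\{w<3s\}}F|\nabla\zeta| .
\end{equation}
\end{lemma}

\begin{proof}
Let $H\ge0$ be Lipschitz and non-increasing. Testing \eqref{weak} with $\zeta H(w)$ gives
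\[
\int\zeta w^{-q}\big[\gamma(t)H(w)-wH'(w)\phi(t)t^2\big]\le C\int H(w)F|\nabla\zeta| .
\]
The choice $H=1$ gives \eqref{c1}. For \eqref{c2}, take $H(w)=\min\{1,(3s-w)_+/(2s)\}$. On $A_s$ we have $H\ge\frac12$ and $-wH'\ge\frac12$. Finally, $\gamma(t)+\phi(t)t^2\ge(1+t)^p/C$.
\end{proof}

\section{Sets of finite critical measure}\label{sec4}

\subsection{An interpolation inequality}
Let $b:=2q$.

\begin{lemma}\label{lem-int}
Let $w$ be as in Proposition \ref{prop-div}. Let $Q\subset D$ be measurable with $|Q|\le(4r)^n$, and let $0\le\xi\le1$ be measurable. Assume that
\[
\int_{Q\cap A_s}\xi^bG\le Kr^d\quad\text{for all }s>0 .
\]
Then
\begin{equation}\label{i1}
\frac1r\int_Q\xi^{b-1}F\le C(1+K)^{1-1/b}\,r^d .
\end{equation}
Moreover, if $L\ge2$ is a power of $2$ and $S:=\{r/L<w\le Lr,\ t<L^2\}$, then
\begin{equation}\label{i2}
\frac1r\int_{Q\setminus S}\xi^{b-1}F\le C(1+K)\,L^{-1/4}r^d .
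\end{equation}
Here $C$ depends only on $n$ and $p$.
\end{lemma}

\begin{proof}
For $p\le\tau\le b$ we have the pointwise bound
\[
\xi^{b-1}F\le(\xi^bG)^{1-1/\tau}\,w^{1-q/\tau}(1+t)^{p/\tau-1}.
\]
Since $d+q=n$, H\"older's inequality gives, for $\sigma>0$ and $T\ge0$,
\[
\frac1r\int_{Q\cap A_{\sigma r}\cap\{t\ge T\}}\xi^{b-1}F\le C(1+K)^{1-1/b}\,r^d\,\sigma^{1-q/\tau}(1+T)^{p/\tau-1}.
\]
For $\tau=b$, the product of the last two factors is at most $\sigma^{1/2}(1+T)^{-1/2}$. For $\tau=p$, it equals $\sigma^{-d/p}$, and $d/p\ge1/4$.

To obtain \eqref{i1}, take $T=0$ and sum over $\sigma=2^i$, $i\in\mathbb Z$. Use $\tau=b$ for $\sigma<1$ and $\tau=p$ for $\sigma\ge1$. To obtain \eqref{i2}, do the same for $\sigma<1/L$ and for $\sigma\ge L$. For $1/L\le\sigma<L$, use $\tau=b$ and $T=L^2$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop-bound}
Let $E$ be a compact subset of an open set $\Omega$, with $\cH^d(E)<\infty$. Then every subsolution $w$ in $\Omega\setminus E$ has a positive lower bound near $E$.
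\end{proposition}

\begin{proof}
We may assume that $\Omega$ is bounded. Replacing $w$ by $\min\{w,\hat v_a\}$ with $a$ large, we may assume that $w$ is bounded. All integrals below are over subsets of $\Omega\setminus E$. Fix $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and $\psi=1$ on an open neighborhood $V$ of $E$.

\textbf{Step 1:} Choice of the cover. Let $\delta$ be a small power of $2$. Since $E$ is compact and $\cH^d(E)<\infty$, it has a finite cover by closed dyadic cubes with sides $r_j\le\delta$ and
\begin{equation}\label{sum}
\sum_jr_j^d\le C_E,
\end{equation}
where $C_E$ is independent of $\delta$. Let $\delta'$ be the smallest of these sides. Among all covers of $E$ by closed dyadic cubes with sides in $[\delta',\delta]$, choose one, $Q_1,\dots,Q_N$, which minimizes $\sum r_j^d$. Then \eqref{sum} still holds, the cubes have disjoint interiors, and each of them meets $E$. We take $\delta$ so small that $4Q_j\subset V$ for all $j$.

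If $Q$ is a dyadic cube of side $r_i$, minimality gives $\sum_{Q_j\subset Q}r_j^d\le r_i^d$. Let $I_i$ be the set of $j$ with $r_j<r_i$ and $3Q_j\cap4Q_i\ne\emptyset$. The cubes $Q_j$, $j\in I_i$, lie in at most $C(n)$ dyadic cubes of side $r_i$. Therefore
\begin{equation}\label{packing}
\sum_{j\in I_i}r_j^d\le C(n)\,r_i^d .
\end{equation}

Take functions $\eta_j,\psi_j$ with values in $[0,1]$ and Lipschitz constant at most $C/r_j$, such that
\[
\eta_j=0\text{ on }2Q_j,\quad\eta_j=1\text{ off }3Q_j,\qquad\psi_j=1\text{ on }3Q_j,\quad\psi_j=0\text{ off }4Q_j .
\]
Let $\eta:=\min_j\eta_j$. Then $\eta$ vanishes near $E$, and $\eta\to1$ pointwise in $\Omega\setminus E$ as $\delta\to0$. Almost everywhere, $|\nabla\eta|\le C\max_jr_j^{-1}\mathbf 1_{3Q_j}$. Put
\[
J_j:=\frac1{r_j}\int(\psi_j\eta)^{b-1}F,\qquad K:=\max_j\,\sup_{s>0}\ r_j^{-d}\int_{A_s}(\psi_j\eta)^bG .
\]
The number $K$ is finite, because $\psi_j\eta$ has compact support in $\Omega\setminus E$ and $p\le2$.

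\textbf{Step 2:} We prove that $K\le C$, independently of $\delta$. By \eqref{i1},
\begin{equation}\label{Jj}
J_j\le C(1+K)^{1-1/b}r_j^d .
\end{equation}
Let $\zeta=(\psi_i\eta)^b$. The cubes with $r_j\ge r_i$ contribute at most $C/r_i$ to $|\nabla\eta|$. Hence
\[
|\nabla\zeta|\le\frac C{r_i}(\psi_i\eta)^{b-1}+\sum_{j\in I_i}\frac C{r_j}(\psi_j\eta)^{b-1}.
\]
By \eqref{c2}, \eqref{Jj} and \eqref{packing},
\[
\int_{A_s}(\psi_i\eta)^bG\le C\Big(J_i+\sum_{j\in I_i}J_j\Big)\le C(1+K)^{1-1/b}r_i^d .
\]
Thus $K\le C(1+K)^{1-1/b}$, which gives $K\le C$.

\textbf{Step 3:} We prove that $\sum_jJ_j\to0$ as $\delta\to0$. From now on, let $\zeta=(\psi\eta)^b$. Then
\begin{equation}\label{gradzeta}
|\nabla\zeta|\le b|\nabla\psi|+\sum_j\frac C{r_j}(\psi_j\eta)^{b-1}.
\end{equation}
By Step 2, \eqref{Jj} and \eqref{sum}, the sum $\sum J_j$ is bounded. So \eqref{c1} and Fatou's lemma give
\begin{equation}\label{finite}
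\int_{V\setminus E}\gamma(t)w^{-q}<\infty .
\end{equation}

Fix $L$ as in Lemma \ref{lem-int}, and let $S_j:=4Q_j\cap\{r_j/L<w\le Lr_j,\ t<L^2\}$. On $S_j$ we have $F/r_j\le C_L\,\gamma(t)w^{-q}$. A point $x$ lies in $S_j$ only if $w(x)/L\le r_j<Lw(x)$. For each side length, $x$ lies in at most $C(n)$ of the cubes $4Q_j$. Thus the sets $S_j$ have overlap bounded in terms of $n$ and $L$. By \eqref{i2},
\[
\sum_jJ_j\le CL^{-1/4}C_E+C_L\int_{\{0<\dist(\cdot,E)\le4\sqrt n\,\delta\}}\gamma(t)w^{-q}.
\]
By \eqref{finite}, the last integral tends to $0$ with $\delta$. Letting $\delta\to0$ and then $L\to\infty$ completes Step 3.

\textbf{Step 4:} Conclusion. Choose $s_0>0$ such that $w\ge3s_0$ on the support of $\nabla\psi$. For $s\le s_0$, \eqref{c2} and \eqref{gradzeta} give $\int_{A_s}\zeta G\le C\sum_jJ_j$. By Step 3 and Fatou's lemma, $A_s\cap V$ has measure zero. Hence $w\ge2s_0$ almost everywhere in $V\setminus E$. Since $u$ is subharmonic, this holds everywhere in $V\setminus E$.
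\end{proof}

\subsection{Extension across the singular set}

\begin{lemma}\label{lem-ext}
Let $E$ be a compact subset of an open set $\Omega$, with $\cH^{n-2}(E)<\infty$. Let $w$ be a subsolution in $\Omega\setminus E$ with a positive lower bound near $E$. Define $w(x):=\liminf_{E\not\ni y\to x}w(y)$ for $x\in E$. Then $w$ is a subsolution in $\Omega$.
\end{lemma}

\begin{proof}
Let $\varphi$ touch $w$ from below at $x_0\in E$. Subtracting $|x-x_0|^4$, we may assume that $\varphi<w$ on $\overline B\setminus\{x_0\}$, where $\overline B\subset\Omega$ is a closed ball centered at $x_0$. Suppose that $M_0:=W[\varphi](x_0)\notin\cK$. Since $\cK$ is closed and convex, there are a symmetric matrix $T$ and a number $k_0$ with
\[
\tr(TM_0)<k_0\le\tr(TM)\quad\text{for all }M\in\cK .
\]
As $\cK$ is preserved by adding non-negative matrices, $T\ge0$. By \eqref{trace}, we may add a small multiple of $I$ to $T$ and assume that $T>0$.

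A compact set of finite $\cH^{n-2}$ measure has zero Newtonian capacity. By Evans' theorem, it then carries a finite measure whose Newtonian potential is infinite at each of its points; see \cite[Chapter III]{Lan}. We apply this after a linear change of variables. It gives a smooth function $P\ge1$ on $\bR^n\setminus E$ such that $\tr(T\nabla^2P)=0$ and $P(x)\to\infty$ as $x\to E$.

The function $w-\varphi+\epsi\log P$ attains its minimum over $\overline B\setminus E$ at some point $x_\epsi$. By the definition of $w(x_0)$, this minimum tends to $0$ with $\epsi$. Hence $x_\epsi\to x_0$ and $w(x_\epsi)\to w(x_0)$. After adding a constant, $\varphi-\epsi\log P$ touches $w$ from below at $x_\epsi$. With $\xi=\nabla\log P(x_\epsi)$, we get at $x_\epsi$
\begin{align*}
k_0&\le-w\tr(T\nabla^2\varphi)-\epsi w\,T\xi\cdot\xi+\tfrac12(\tr T)\,|\nabla\varphi-\epsi\xi|^2\\
&\le\tr(TM_0)+o(1)+\epsi\big(C|\xi|+C\epsi|\xi|^2-C^{-1}|\xi|^2\big).
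\end{align*}
For small $\epsi$, the last term is at most $C\epsi$. Letting $\epsi\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $d\le\frac{n-1}2\le n-2$, we have $\cH^{n-2}(E)<\infty$. Now apply Proposition \ref{prop-bound} and Lemma \ref{lem-ext}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Stereographic projection from a point of $\Omega$ gives a finite subsolution in $\bR^n\setminus E$, where $E$ is the image of $\bS^n\setminus\Omega$. If $\cH^d(E)<\infty$, this subsolution extends to $\bR^n$ by Theorem \ref{thm1}. Applying \eqref{KO} in large balls gives $w\equiv\infty$, a contradiction. For the last assertion, scale the metric on the closed manifold so that $f\ge1$, and lift it to $\Omega$.
\end{proof}

\section{Regular Cantor sets}\label{sec5}

\subsection{Radial subsolutions}
We write $r=|x|$ and identify a radial function with its profile. Note that $(n-1)/d=2\mu/(\mu-1)\ge2$, where the quotient is $2$ if $\mu=\infty$.

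\begin{lemma}\label{lem-hole}
Given $c,\Lambda>0$, there is a constant $C$ with the following property. For all small $L>0$, there are $0<R\le CL^{(n-1)/d}$ and a smooth radial subsolution $v$ in $\{R<r<4L\}$ such that
\begin{enumerate}[label=(\roman*)]
\item $v\le4v_R$;
\item $v\le c-\Lambda L$ for $R<r\le L$, and $v(3L)\ge c+\Lambda L$;
\item $v\ge1/C$ for $L/2\le r\le3L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case 1:} $\mu=\infty$. Take $R=2L^2/c$ and $v=v_R$. Then $v(\sigma L)=c\sigma^2/4-L^2/c$, and (i)--(iii) follow.

\textbf{Case 2:} $\mu<\infty$. Let $\beta=(\mu-1)/2\ge\frac12$. For a positive function $w$ and $U=w^{-\beta}$, a calculation gives
\[
\beta U^{1+2/\beta}\,W[w]=\nabla^2U-\frac{Z(\nabla U)}U,\qquad Z(\xi):=\frac{(\mu+1)\,\xi\otimes\xi-|\xi|^2I}{2\beta}.
\]
The eigenvalue vector of $Z(\xi)$ is a non-negative multiple of $(\mu,-1,\dots,-1)\in\overline\Gamma$.

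Let $U_1=v_R^{-\beta}$, $U_2=\hat v_a^{-\beta}$, $U=\frac12(U_1+U_2)$ and $v=U^{-1/\beta}$. Since $Z$ is quadratic and $W[v_R]=W[\hat v_a]=\frac12I$,
\[
\beta U^{1+2/\beta}\,W[v]=\frac\beta4\big(U_1^{1+2/\beta}+U_2^{1+2/\beta}\big)I+\frac{U_1U_2}{4U}\,Z\Big(\frac{\nabla U_1}{U_1}-\frac{\nabla U_2}{U_2}\Big).
\]
By the convexity of $s\mapsto s^{1+2/\beta}$, it follows that $\lambda(W[v])\in\frac12\vec e+\overline\Gamma$. Since $f$ is concave and homogeneous, $v$ is a subsolution in $\{R<r<a\}$. Property (i) holds because $2^{1/\beta}\le4$.

Let $A=8\beta\Lambda/c$. Define $R$ and $a$ by
\[
\tfrac12(2R)^\beta=Ac^{-\beta}L^{2\beta+1},\qquad\tfrac12(2/a)^\beta=c^{-\beta}\big(1-\tfrac23AL\big).
\]
Then $R$ is a constant multiple of $L^{2+1/\beta}=L^{(n-1)/d}$, and $a$ has a positive limit as $L\to0$. We have
\[
\Big(\frac c{v(r)}\Big)^\beta=AL\Big(\frac{L^2}{r^2-R^2}\Big)^\beta+\big(1-\tfrac23AL\big)\Big(1-\frac{r^2}{a^2}\Big)^{-\beta}.
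\]
For $R<r\le L$, the right side is at least $1+AL/3$. At $r=3L$ it is at most $1-AL/4$ for small $L$, because $9^{-\beta}\le\frac13$. This gives (ii). On $[L/2,3L]$ we have $v=c+O(L)$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem-rep}
Let $w$ be a smooth radial subsolution in $\{\frac12\rho<r<\frac32\rho\}$, and let $c=w(\rho)$. There is a constant $C$ with the following property. For all small $L>0$, there are points $x_1,\dots,x_N\in\p B_\rho$ with $N\ge2$, a radius $R\le CL^2$, and a continuous subsolution $\tilde w$ in $B_{3\rho/2}\setminus\bigcup_i\overline{B_R(x_i)}$ such that
\begin{enumerate}[label=(\alph*)]
\item the balls $\overline{B_{3R}(x_i)}$ are disjoint, and $NR^d\le C$;
\item $\tilde w=w$ for $r\ge\rho+5L$, and $\tilde w\le c+\rho$ for $r<\rho+5L$;
\item in $\{R<|x-x_i|<3R\}$, the function $\tilde w$ is smooth, radial about $x_i$, and at most $4v_R(x-x_i)$.
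\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_0\ge1$ be a bound for $|w'|$ near $\rho$. Let $w_0=\hat v_a$, where $a$ is determined by $w_0(\rho)=c+11\Lambda_0L$. As $L\to0$,
\[
a\to c+\sqrt{c^2+\rho^2}\in(\rho,\,2c+\rho).
\]
So, for small $L$, we have $0<w_0\le c+\rho$ and $|w_0'|\le1$ on $\overline{B_{\rho+5L}}$. Consequently
\begin{equation}\label{order}
w<w_0\le c+16\Lambda_0L\quad\text{for }|r-\rho|\le5L .
\end{equation}

Let $R$ and $v$ be given by Lemma \ref{lem-hole} with $\Lambda=17\Lambda_0$. Let $\{x_i\}$ be a maximal subset of $\p B_\rho$ with mutual distances at least $L$. Then $2\le N\le CL^{1-n}$, which gives (a).

Define $\tilde w(x)$ to be the minimum of those of the following numbers which apply:
\[
w(x)\ \text{ if }r>\rho,\qquad w_0(x)\ \text{ if }r<\rho+5L,\qquad v(x-x_i)\ \text{ if }|x-x_i|<3L .
\]
We check that none of these functions attains the minimum near a point where it ceases to apply.
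\begin{itemize}
\item If $r=\rho$, then $|x-x_i|\le L$ for some $i$, and $v(x-x_i)<c=w(x)$ by (ii).
\item If $r=\rho+5L$, then $w(x)<w_0(x)$ by \eqref{order}.
\item If $|x-x_i|=3L$, then $w_0(x)<v(x-x_i)$ by \eqref{order} and (ii).
\end{itemize}
Thus $\tilde w$ is locally the minimum of finitely many smooth subsolutions, and (b) holds.

Finally, let $R<|x-x_i|<3R$. Then $v(x-x_i)\le16R$ by (i). All the other numbers in the minimum are at least $1/C$; here we use (iii) and $|x-x_j|\ge L/2$ for $j\ne i$. This gives (c) for small $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We construct finite families $\mathcal B_j$ of balls, and continuous subsolutions $w^{(j)}$ outside their closures. They will have two properties. First, the balls $\overline{B_{3R}(x)}$, for $B_R(x)\in\mathcal B_j$, are disjoint. Second, $w^{(j)}$ satisfies Lemma \ref{lem-rep}(c) around each ball of $\mathcal B_j$. Start with $\mathcal B_0=\{B_1(0)\}$ and $w^{(0)}=v_1$.

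Given stage $j$, apply Lemma \ref{lem-rep} around each $B_R(x)\in\mathcal B_j$, with $\rho=2R$ and $L<R/10$. This defines $\mathcal B_{j+1}$ and $w^{(j+1)}$. For small $L$, the new balls, tripled, lie in $B_{5R/2}(x)$ and have radii less than $R/2$. Outside the balls $B_{5R/2}(x)$ we have $w^{(j+1)}=w^{(j)}$. Since $c\le6R$, property (b) gives $w^{(j+1)}\le16R$ in $B_{3R}(x)$.

The constant in Lemma \ref{lem-rep}(a) does not depend on $L$, and $h(r)=o(r^d)$. So we can also take the numbers $L$ small enough that
\[
\sum_{B_{R'}(x')\in\mathcal B_{j+1}}h(6R')\le2^{-j}.
\]

Let
\[
E:=\bigcap_j\ \bigcup_{B_R(x)\in\mathcal B_j}\overline{B_{3R}(x)} .
\]
This is a Cantor set with $\cH^h(E)=0$. Near each point of $\bR^n\setminus E$, the sequence $w^{(j)}$ is eventually independent of $j$. Its limit $w$ is therefore a continuous subsolution in $\bR^n\setminus E$. By induction on the later stages,
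\[
w\le16R\quad\text{in }B_{3R}(x)\setminus E,\quad\text{for all }B_R(x)\in\mathcal B_j\text{ and all }j .
\]
Hence $w\to0$ at $E$, and $E$ is regular.

For every large $j$, a path approaching $E$ crosses one of the annuli $B_{3R}(x)\setminus\overline{B_{5R/2}(x)}$ of stage $j$. Annuli of different stages are disjoint, and each crossing has length at least $1/32$ in the metric $w^{-2}|dx|^2$. So the path has infinite length. By \eqref{KO}, we have $u_{\Omega\setminus E}\ge\max\{u,u_\Omega\}$. Since $u_\Omega$ is complete on $\Omega$, the metric of $u_{\Omega\setminus E}$ is complete on $\Omega\setminus E$. \qed

\section{Submanifolds of borderline dimension}\label{sec6}

In this section we assume only \eqref{cone} and \eqref{f}. Let $\rho=\dist(\cdot,\Sigma)$. For small $\rho>0$, this function is smooth and $|\nabla\rho|=1$. Its Hessian has the eigenvalue $0$ in the direction $\nabla\rho$, the eigenvalue $1/\rho$ with multiplicity $n-m-1$, and $m$ bounded eigenvalues $k_1,\dots,k_m$. For a positive function $\varphi=\varphi(\rho)$, the eigenvalues of $W[\varphi]$ are therefore
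\begin{equation}\label{eig}
\tfrac12\varphi_\rho^2-\varphi\varphi_\rho k_i\ \ (1\le i\le m),\qquad\tfrac12\varphi_\rho^2-\varphi\varphi_{\rho\rho},\qquad\tfrac12\varphi_\rho^2-\frac{\varphi\varphi_\rho}\rho\ \ (n-m-1\text{ times}).
\end{equation}

\subsection{Proof of Theorem \ref{thm3}(a)}
Let $w$ be a subsolution in $\Omega\setminus\Sigma$.

\textbf{Step 1:} We prove that $w/\rho\to\infty$ as $\rho\to0$. Let $k_0=\liminf_{\rho\to0}w/\rho$. By \eqref{KO}, $k_0\ge\frac12$. Suppose that $k_0<\infty$. Take points $x_j$ with $\rho_j=\rho(x_j)\to0$ and $w(x_j)/\rho_j\to k_0$, and put
\[
\varphi_j:=k_0\rho-\rho_j^{-3}|x-x_j|^4 .
\]
On $\overline{B_{\rho_j/2}(x_j)}$ we have $(w-\varphi_j)/\rho_j\ge\rho_j^{-4}|x-x_j|^4-o(1)$. At $x_j$, the left side is $o(1)$. So the minimum $c_j$ of $w-\varphi_j$ on this ball is $o(\rho_j)$, and it is attained at a point $y_j$ with $|y_j-x_j|=o(\rho_j)$.

Thus $W[\varphi_j+c_j](y_j)\in\cK$. By \eqref{eig}, the eigenvalues of these matrices converge to $\frac12k_0^2\lm$. Since $\cK$ is closed, this contradicts $\lm\notin\Gamma$.

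\textbf{Step 2:} Construction of barriers. By \eqref{osgood}, $\omega>0$ on $(0,1]$. Let
\[
\hat\omega(\epsi):=\frac1\epsi\int_{\epsi/4}^{\epsi/2}\min\{\omega(s),s\}\,ds .
\]
This function is positive and locally Lipschitz on $(0,1]$. It satisfies
\[
\hat\omega(\epsi)<\min\{\omega(\epsi/2),\epsi/2\},\qquad\int_0^1\frac\epsi{\hat\omega(\epsi)}\,d\epsi<\infty .
\]
Let $\epsi(t)$ solve
\[
\epsi'=-(1-\epsi)\,\hat\omega(\epsi),\qquad\epsi(0)=\tfrac12 .
\]
The solution exists on $\bR$, takes values in $(0,1)$ and is decreasing. We have $\epsi(t)\ge\frac12e^{-t/2}$ for $t\ge0$, and $1-\epsi(t)$ decays exponentially as $t\to-\infty$. Moreover,
\[
\int_0^\infty\epsi\,dt\le\int_0^{1/2}\frac{\epsi\,d\epsi}{(1-\epsi)\hat\omega(\epsi)}<\infty .
\]

Define $\alpha(t)\in(0,1)$ by $\alpha/(2-\alpha)=1-\epsi$. Then $\int_{-\infty}^0\alpha<\infty$ and $\int_0^\infty(1-\alpha)<\infty$. Also, $2\alpha'/(\alpha(2-\alpha))=\hat\omega(\epsi)$. For $T\ge0$, put
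\[
\varphi_T(\rho):=\exp\Big(-\int_{-\infty}^{t-T}\alpha\Big),\qquad t=\log(1/\rho).
\]
Then $\varphi_T\le1$ and $\varphi_T\le C_T\,\rho$. For fixed $\rho$, we have $\varphi_T(\rho)\to1$ as $T\to\infty$.

By \eqref{eig}, the eigenvalue vector of $W[\varphi_T]$ is
\[
\frac{\varphi_T^2\,\alpha(2-\alpha)}{2\rho^2}\Big(1-\epsi+O(\rho),\dots,1-\epsi+O(\rho),\ 1+\hat\omega(\epsi),\ -1,\dots,-1\Big).
\]
Here $\alpha$ and $\epsi$ are evaluated at $t-T$, and the $m$ error terms are uniform in $T$. Since $\epsi(t-T)\ge\frac12\rho^{1/2}$, there is $\rho_0>0$, independent of $T$, such that the errors are at most $\epsi/2$ for $\rho\le\rho_0$. The vector in parentheses is then bounded above, entry by entry, by $\lm(\epsi/2,\hat\omega(\epsi))$. This last vector is not in $\Gamma$, because $\hat\omega(\epsi)<\omega(\epsi/2)$. Hence
\begin{equation}\label{notin}
\lambda(W[\varphi_T])\notin\Gamma\quad\text{for }0<\rho\le\rho_0 .
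\end{equation}

\textbf{Step 3:} Comparison. We may assume that $\{\rho\le\rho_0\}\subset\Omega$. Choose $c_0>0$ with $w\ge c_0$ on $\{\rho=\rho_0\}$. The ratio $w/\varphi_T$ is at least $c_0$ on this set. By Step 1, it tends to infinity as $\rho\to0$.

Suppose that its infimum $c$ over $\{0<\rho\le\rho_0\}$ is less than $c_0$. Then $c>0$, and $c\varphi_T$ touches $w$ from below at an interior point. This contradicts \eqref{notin}. So $w\ge c_0\varphi_T$. Letting $T\to\infty$ gives $w\ge c_0$ near $\Sigma$. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
If $\lm\in\Gamma$, apply Theorem B. Otherwise, apply Remark \ref{rem}, Theorem \ref{thm3}(a) and Lemma \ref{lem-ext}.
\end{proof}

\subsection{Counterexamples}\label{sec-counter}

\begin{proof}[Proof of Theorem \ref{thm3}(b)]
The complement of $\bS^m$ in $\bR^n\cup\{\infty\}$ carries the conformal metric
\[
g_0=dt^2+\sinh^2t\;g_{\bS^m}+g_{\bS^{n-m-1}}
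\]
of $\mathbb H^{m+1}\times\bS^{n-m-1}$, for which $\lambda(-A_{g_0})=\frac12\lm$. Here $t\to\infty$ exactly as we approach $\bS^m$. Near $\bS^m$ we have $g_0=w_0^{-2}|dx|^2$, with $w_0$ comparable to $e^{-t}$.

Let $g=y(t)^{-2}g_0$ and $\sigma=y'/y$. The conformal change formula gives $\lambda(-A_g)=\frac12y^2(1-\sigma^2)\Lambda(t)$, where
\[
\Lambda(t):=\Big(\underbrace{\frac{1-2\sigma\coth t+\sigma^2}{1-\sigma^2},\dots}_{m},\ 1-\frac{2\sigma'}{1-\sigma^2},\ -1,\dots,-1\Big).
\]

\textbf{Step 1:} Choice of $y$. Since \eqref{osgood} fails, $\omega(0+)=0$. For $0<\sigma\le\frac18$, let
\[
\hat\omega(\sigma):=\sigma^2+\frac1\sigma\int_\sigma^{2\sigma}\omega(4s)\,ds .
\]
This function is locally Lipschitz, and $\omega(4\sigma)<\hat\omega(\sigma)\le\sigma^2+\omega(8\sigma)$. By monotonicity, the failure of \eqref{osgood} means that $\sum_ja_j=\infty$, where $a_j=4^{-j}/\omega(2^{-j})\in(0,\infty]$. Then $\sum_j\min\{1,a_j\}=\infty$. Hence $\int_0\sigma\,d\sigma/\hat\omega(\sigma)=\infty$.

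Fix $\sigma_0\in(0,\frac18]$ with $\omega(4\sigma_0)<1$, and solve
\[
\sigma'=-\hat\omega(\sigma),\qquad\sigma(1)=\sigma_0 .
\]
The solution is positive for all $t\ge1$, and $\int_1^\infty\sigma\,dt=\infty$. Put $y(t)=\exp\int_1^t\sigma$. Then $y\to\infty$, while $w:=yw_0\to0$ because $y\le e^{t/8}$. Since $\coth t\le2$ for $t\ge1$, the vector $\Lambda(t)$ is bounded below, entry by entry, by $\lm(4\sigma,\hat\omega(\sigma))\in\Gamma$. So $\Lambda(t)\in\Gamma$.

\textbf{Step 2:} Choice of $f$. Let $D(\lambda):=\sup\{s\mid\lambda-s\vec e\in\Gamma\}$. This function is continuous, symmetric, non-decreasing and homogeneous of degree $1$. It is positive in $\Gamma$, vanishes on $\p\Gamma$, and satisfies $D\le\lambda_{\max}$.

The function $D(\Lambda(t))$ is positive and continuous on $[1,\infty)$, and $y(t)^{-2}\to0$. Therefore there is a continuous, concave, increasing function $\chi$ on $[0,\infty)$ with $\chi(0)=0$ and
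\[
\chi\big(D(\Lambda(t))\big)\ge4y(t)^{-2}\quad\text{for all }t\ge1 .
\]
Define $f:=\lambda_{\max}\,\chi(D/\lambda_{\max})$ in $\Gamma$, and $f:=0$ on $\p\Gamma$. By the concavity of $\chi$, the expression $\lambda_{\max}\,\chi(D/\lambda_{\max})$ is non-decreasing in both $\lambda_{\max}$ and $D$. So $f$ satisfies \eqref{f}.

The largest entry of $\Lambda(t)$ is at least $1$, so $f(\Lambda(t))\ge\chi(D(\Lambda(t)))$. Hence
\[
f(\lambda(-A_g))\ge2(1-\sigma^2)\ge1 .
\]
Normalizing $f$ only changes $w$ by a constant factor. By Lemma \ref{lem-reg}, $\bS^m$ is regular.
\end{proof}

Finally, we verify Example \ref{ex3}. Let $w=\rho t$ with $t=\log(1/\rho)$. By \eqref{eig}, the eigenvalues of $W[w]$ are
\[
\tfrac12(t-1)^2+O(\rho t^2)\ \ (m\text{ times}),\qquad\tfrac12(t-1)^2+t,\qquad\tfrac12(t-1)^2-t(t-1)\ \ (n-m-1\text{ times}).
\]
For small $\rho$, the second is the largest and the third is the smallest, and their sum is $1$. If $m+1>n/2$, the trace tends to $+\infty$ as $\rho\to0$. In both cases $w$ is a solution near $\Sigma$, and Lemma \ref{lem-reg} shows that $\Sigma$ is regular.

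\end{document}
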